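\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Minimal wave speed and spreading in the fully parabolic Keller--Segel system with logistic source and strong attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the minimal wave speed of the fully parabolic Keller--Segel system with logistic source $u(a-bu)$. For all positive values of the parameters, traveling waves exist exactly for the speeds $c\ge 2\sqrt a$. This was known for weak chemotaxis under a further restriction on the relaxation time of the signal. We show that every wave decays like the Fisher--KPP wave of the same speed, and we give an explicit condition for convergence to the positive constant state behind the front. We also prove that bounded solutions with compactly supported initial data spread at speed $2\sqrt a$, under a condition that does not depend on the dimension and allows the constant state to be unstable.
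\end{abstract}

\section{Introduction}

This paper deals with invasion in the fully parabolic chemotaxis system
\begin{equation}\label{KS}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu), & x\in\R^N,\\
\tau v_t=\Delta v-\lambda v+\mu u, & x\in\R^N,
\end{cases}
\end{equation}
where $\chi,a,b,\tau,\lambda,\mu$ are positive constants. Here $u$ is the density of a mobile species and $v$ is the concentration of an attractant that the species produces \cite{KeSe}. A planar solution $(u,v)=(U,V)(x\cdot e-ct)$, $|e|=1$, satisfies
\begin{equation}\label{TW0}
\begin{cases}
U''+cU'-\chi(UV')'+U(a-bU)=0, & z\in\R,\\
V''+\tau cV'-\lambda V+\mu U=0, & z\in\R.
\end{cases}
\end{equation}
By a {\it traveling wave with speed $c$} we mean a bounded classical solution of \eqref{TW0} with $U>0$ and $U(+\infty)=V(+\infty)=0$.

For $\chi=0$, the first equation of \eqref{KS} is the Fisher--KPP equation, whose minimal wave speed and spreading speed both equal $2\sqrt a$. Whether an attractant can change these speeds is a basic question about \eqref{KS}; see \cite{NPR,SaSh18,SSX,HaHe}. It is hardest for strong attraction. The system has no comparison principle, and its positive constant state
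$$
(u^*,v^*)=\Big(\frac ab,\frac{\mu a}{\lambda b}\Big)
$$
is linearly unstable when $\chi\mu/b>(1+\sqrt{\lambda/a})^2$. Before stating our results, we recall the best answers for \eqref{KS} that we know of.

\begin{thm}\label{known}
\begin{itemize}
\item[(1)] (Salako and Shen \cite{SaSh20}) If $b>2\chi\mu$ and $\tau\ge\frac12(1-\frac\lambda a)_+$, then traveling waves with $(U,V)(-\infty)=(u^*,v^*)$ exist for $c\ge2\sqrt a$ and for no smaller speed.
\item[(2)] (Shen and Xue \cite{ShXu}) If $\tau=1$ and $b>N\chi\mu/4$, then solutions of \eqref{KS} with nontrivial, nonnegative, compactly supported initial data spread at speed $2\sqrt a$.
\end{itemize}
\end{thm}

Our first theorem settles the minimal speed problem with no restriction on the parameters.

\begin{thm}[Minimal wave speed]\label{thm-speed}
Let $\chi,a,b,\tau,\lambda,\mu$ be any positive constants. Then \eqref{KS} has a traveling wave with speed $c$ if and only if $c\ge2\sqrt a$. Every traveling wave satisfies
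\begin{equation}\label{wake}
\liminf_{z\to-\infty}U(z)>0.
\end{equation}
\end{thm}

For the next two theorems, define
$$
\Lambda(\ell)=\begin{cases}1+2\sqrt\ell, & 0<\ell\le 1/4,\\ 2+2\sqrt{4\ell-1}, & \ell\ge1/4,\end{cases}
$$
and consider the following conditions.

\medskip
\noindent{\bf (H1)} $\chi\mu\sqrt a<2b\sqrt{4\lambda+\tau^2c^2}$.

\medskip
\noindent{\bf (H2)} $\chi\mu\le b\,\Lambda(\tau+\lambda/a)$.

\medskip
\noindent{\bf (H3)} $\chi\mu\sqrt a<4b\sqrt\lambda$.

\medskip
Since $\Lambda(\ell)\ge4\sqrt\ell$, {\bf (H3)} implies {\bf (H2)}. It also implies {\bf (H1)} for every $c$. For any given $\chi$, {\bf (H1)} holds when $c$ or $\tau$ is large, and {\bf (H2)} holds when $\tau$ is large.

The second theorem describes the two ends of a wave. Its first part shows that attraction never produces a steep, or pushed, traveling wave.

\begin{thm}[Asymptotic behavior of traveling waves]\label{thm-ends}
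Let $(U,V)$ be a traveling wave with speed $c\ge2\sqrt a$, and put $\theta=\frac12(c-\sqrt{c^2-4a})$.

\smallskip
\noindent (i) (Leading edge) There is $A>0$ such that, as $z\to+\infty$,
$$
U(z)\sim Ae^{-\theta z}\quad\text{if }c>2\sqrt a,\qquad U(z)\sim Aze^{-\theta z}\quad\text{if }c=2\sqrt a.
$$

\noindent (ii) (Convergence behind the front) If {\bf (H1)} holds, then $(U,V)(-\infty)=(u^*,v^*)$.
\end{thm}

The third theorem concerns the Cauchy problem.

\begin{thm}[Spreading speed, persistence and convergence]\label{thm-cauchy}
Let $(u,v)$ be a bounded global classical solution of \eqref{KS} with nonnegative initial data $u_0\in C_c(\R^N)\setminus\{0\}$ and $v_0\in C_c^1(\R^N)$.

\smallskip
\noindent (i) (Persistence) For every $0<c<2\sqrt a$,
$$\liminf_{t\to\infty}\inf_{|x|\le ct}u(t,x)>0.$$

\noindent (ii) (Spreading speed) If {\bf (H2)} holds, then there is $C>0$ such that
$$u(t,x)\le Ce^{-\sqrt a\,(|x|-2\sqrt a\,t)}\quad\forall\, t\ge0,\ x\in\R^N.$$
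In particular, the spreading speed is $2\sqrt a$.

\smallskip
\noindent (iii) (Convergence) If {\bf (H3)} holds, then for every $0<c<2\sqrt a$,
$$\lim_{t\to\infty}\sup_{|x|\le ct}\big(|u(t,x)-u^*|+|v(t,x)-v^*|\big)=0.$$
\end{thm}

Sufficient conditions for global boundedness can be found in \cite{HSZ}. Some remarks on the theorems and their proofs are in order.

\smallskip
First, Theorems \ref{thm-speed}--\ref{thm-cauchy} contain the speed statements of Theorem \ref{known}. Indeed, $\tau\ge\frac12(1-\lambda/a)_+$ gives $\lambda/a+\tau^2\ge1/4$, and then {\bf (H1)} holds for all $c\ge2\sqrt a$ as soon as $\chi\mu<2b$. Also $\Lambda(1+\lambda/a)>4\ge 4/N$. As an example, take $\tau=1$ and $\lambda=a$, so that $(u^*,v^*)$ is unstable for $\chi\mu/b>4$. Theorem \ref{known} requires $\chi\mu/b<1/2$ for waves and $\chi\mu/b<4/N$ for spreading. Here waves of every speed $c\ge2\sqrt a$ exist for all $\chi$. They all tend to $(u^*,v^*)$ at $-\infty$ if $\chi\mu/b<4\sqrt2$. Bounded solutions spread at speed $2\sqrt a$ in every dimension if $\chi\mu/b\le2+2\sqrt7$.

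\smallskip
Second, much of the literature is about the parabolic--elliptic simplification $\tau=0$. For that system, waves were constructed for small $\chi$ by Nadin, Perthame and Ryzhik \cite{NPR}. The speed $2\sqrt a$ was identified for weak chemotaxis in \cite{SSX,He}. Henderson and Rezek \cite{HeRe} proved that a wave exists without a smallness condition, and Shen \cite{Sh26} studied nonlinear sensitivity and production. The sign of $\chi$ matters, since a repellent can raise the minimal speed \cite{He,GHT,AHS}.

\smallskip
Third, all our lower bounds rest on the argument by which Bao and Shen \cite{BaSh} proved a spreading--vanishing dichotomy for a chemotaxis system with a free boundary. On a large window, either the density is small, and then the drift is small and the linear growth prevails, or the density is not small somewhere, and then it is bounded below across the window. Lemma \ref{doubling} is a version of this alternative for a signal with memory, in a moving frame. The proof of Theorem \ref{thm-cauchy}(iii) also follows their scheme, which passes from persistence to convergence through strictly positive entire solutions. Related lower bounds on the speed appear in \cite{HaHe,SSX,SaSh20,ShXu}, and we do not regard the nonexistence of slow waves or Theorem \ref{thm-cauchy}(i) as the new part of the paper.

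\smallskip
Fourth, the main new ingredient is the inequality
$$\int_\R e^{\theta z}UV'\,dz\le0,$$
proved in Lemma \ref{sign}. It needs no monotonicity of $U$, and it holds for every $\tau$, although the signal lags behind the cells and its kernel is not even. It replaces the supersolutions of \cite{SaSh18,SaSh20}, which require $\chi$ to be small. For the Cauchy problem we use a weighted integral of $u$ plus a multiple of $v^2$. Two further tools are borrowed. The slowly varying weight in Lemma \ref{bounds} comes from \cite{HeRe}, and the entropy $u-1-\ln u$ is used as in the work on bounded domains \cite{HeZh}.

\smallskip
Finally, two questions remain open. We do not determine the spreading speed for the Cauchy problem when {\bf (H2)} fails. When {\bf (H1)} fails, we do not describe the wave at $-\infty$ beyond \eqref{wake}.

\smallskip
The paper proceeds as follows. Section 2 collects estimates for bounded solutions and for the signal. Section 3 proves the persistence lemma. Theorems \ref{thm-speed}, \ref{thm-ends} and \ref{thm-cauchy} are proved in Sections 4, 5 and 6.

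\section{Preliminary}

This section fixes a normalization and proves the basic estimates. In the variables $at$, $\sqrt a\,x$, $bu/a$, $bv/\mu$, system \eqref{KS} has the same form with $a=b=\mu=1$, and with $\chi\mu/b$, $\lambda/a$, $c/\sqrt a$ in place of $\chi$, $\lambda$, $c$. From now on we assume
$$a=b=\mu=1.$$
Then {\bf (H1)}--{\bf (H3)} read $\chi^2<4(4\lambda+\tau^2c^2)$, $\chi\le\Lambda(\tau+\lambda)$ and $\chi^2<16\lambda$.

\subsection{Bounded solutions}

Let $\mathcal S(t_0,M)$ be the set of classical solutions of \eqref{KS} on $[t_0,\infty)\times\R^N$ such that $0\le u\le M$ and $|v|+|\nabla v|\le M$. For such a solution and $t>t_1\ge t_0$,
\begin{equation}\label{duhamel}
v(t)=\tau G(t-t_1)*v(t_1)+\int_0^{t-t_1}G(s)*u(t-s)\,ds,
\end{equation}
where
$$G(s,x)=\tau^{-1}e^{-\lambda s/\tau}(4\pi s/\tau)^{-N/2}e^{-\tau|x|^2/(4s)}.$$
Both $G$ and $\nabla G$ belong to $L^1((0,\infty)\times\R^N)$. Hence every solution in Theorem \ref{thm-cauchy} lies in some $\mathcal S(0,M)$.

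For a traveling wave of any speed, the second equation of \eqref{TW0} shows that $V'$ and $V''$ are bounded. So the corresponding planar solution also lies in some $\mathcal S(0,M)$. The first equation, viewed as a linear equation for $U$, then shows that $U'$ and $U''$ are bounded. By interpolation, $U'$, $V'$ and $V''$ tend to $0$ at $+\infty$.

\begin{lem}\label{harnack}
For $R\ge1$ and $M>0$ there is $C>0$ such that every $(u,v)\in\mathcal S(t_0,M)$ satisfies
$$u(t,x)\le Cu(t',x')\quad\text{if}\quad t\ge t_0+1,\quad 1\le t'-t\le R,\quad |x-x'|\le R.$$
\end{lem}

\begin{proof}
The function $u\ge0$ solves $u_t=\nabla\cdot(\nabla u-u\,\chi\nabla v)+(1-u)u$, and the coefficients $\chi\nabla v$ and $1-u$ are bounded. The assertion is the parabolic Harnack inequality \cite{ArSe} for this linear equation.
\end{proof}

The next lemma is the parabolic counterpart of the localization estimate used in \cite{SSX,BaSh}.

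\begin{lem}\label{local}
For $\eta,M>0$ there are $R,\eta'>0$ with the following property. If $(u,v)\in\mathcal S(t_0,M)$, $t\ge t_0+R$, and $u\le\eta'$ on $[t-R,t]\times B_R(x)$, then $|\nabla v(t,x)|\le\eta$.
\end{lem}

\begin{proof}
By \eqref{duhamel} with $t_1=t-R$,
$$|\nabla v(t,x)|\le Me^{-\lambda R/\tau}+M\int_0^\infty\!\!\int_{|y|\ge R}|\nabla G|\,dy\,ds+\eta'\|\nabla G\|_{L^1}.$$
Take $R$ large and $\eta'$ small.
\end{proof}

\subsection{The signal in a moving frame}

Fix $c\ge2$, and let $\theta\in(0,1]$ be determined by $\theta+\theta^{-1}=c$. Put
$$\sigma=\tau c,\qquad \Gamma=\sqrt{\sigma^2+4\lambda},\qquad \gamma_\pm=\frac{\Gamma\pm\sigma}2,\qquad \av f=\int_\R e^{\theta z}f(z)\,dz.$$
Let $\phi\ge0$ be bounded, or square integrable with compact support. The unique bounded solution of
$$V''+\sigma V'-\lambda V+\phi=0$$
is $V=\Psi[\phi]:=V_1+V_2$, where
$$V_1(z)=\frac1\Gamma\int_{-\infty}^ze^{-\gamma_+(z-y)}\phi(y)\,dy,\qquad V_2(z)=\frac1\Gamma\int_z^\infty e^{-\gamma_-(y-z)}\phi(y)\,dy.$$
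We have
\begin{equation}\label{V12}
V_1'=-\gamma_+V_1+\phi/\Gamma,\qquad V_2'=\gamma_-V_2-\phi/\Gamma,\qquad V'=\gamma_-V_2-\gamma_+V_1.
\end{equation}
In particular, with $k(z)=e^{-\gamma_-|z|}$,
\begin{equation}\label{kernel}
0\le\Gamma V\le k*\phi,\qquad |V'|\le k*\phi.
\end{equation}
If $\phi\le C\min\{1,e^{-\eta z}\}$ with $0<\eta<\gamma_-$, then $k*\phi$ obeys the same bound with a larger constant.

\begin{lem}\label{sign}
Let $\phi\in L^2(\R)$ be nonnegative with compact support, and let $V=\Psi[\phi]$. Then
\begin{itemize}
\item[(1)] $\av{\phi V'}\le0$;
\item[(2)] $\av{\phi\,(V')_+}\le\Gamma^{-1}\av{\phi^2}$ and $(V')_+(z)\le Ce^{-\theta z/2}\av{\phi^2}^{1/2}$, with $C$ independent of $\phi$.
\end{itemize}
\end{lem}

\begin{proof}
(1) By \eqref{V12}, $\Gamma V_1=\gamma_-V-V'$ and $\Gamma V_2=\gamma_+V+V'$. Therefore
$$\Pi:=\Gamma^2V_1V_2=\lambda V^2-\sigma VV'-(V')^2$$
is nonnegative. It has compact support, because $V_1$ vanishes to the left of the support of $\phi$ and $V_2$ vanishes to the right. Using \eqref{V12} again,
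$$\Pi'=-\sigma\Pi+\Gamma\phi\,(V_2-V_1)=-\sigma\Pi+\phi\,(\sigma V+2V').$$
Since $\av{\Pi'}=-\theta\av\Pi$, it follows that
\begin{equation}\label{id1}
2\av{\phi V'}=(\sigma-\theta)\av\Pi-\sigma\av{\phi V}.
\end{equation}
This proves (1) when $\sigma\le\theta$.

Suppose that $\sigma>\theta$. Then $2\gamma_+>\theta$, so $e^{\theta z}(V^2+(V')^2)$ decays exponentially at both ends. Integration by parts gives
$$\av{VV'}=-\frac\theta2\av{V^2},\qquad -\av{VV''}=\av{(V')^2}+\theta\av{VV'}.$$
Hence
$$\av{\phi V}=\av{\lambda V^2-\sigma VV'-VV''}=\av\Pi+2\av{(V')^2}+\theta\av{VV'}=\av\Pi+2\av{(V'+\tfrac\theta2V)^2}.$$
Substituting this into \eqref{id1}, we obtain
$$2\av{\phi V'}=-\theta\av\Pi-2\sigma\av{(V'+\tfrac\theta2V)^2}\le0.$$

(2) We have $(V')_+\le\gamma_-V_2$ and
$$e^{\theta z/2}V_2(z)=\frac1\Gamma\int_z^\infty e^{-(\gamma_-+\theta/2)(y-z)}e^{\theta y/2}\phi(y)\,dy.$$
Young's convolution inequality gives the first estimate, and the Cauchy--Schwarz inequality gives the second.
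\end{proof}

\section{Local persistence}

This section proves that, along any ray of speed less than $2$, the density doubles in a fixed time or else exceeds a fixed level. The division into two cases follows \cite{BaSh}.

\begin{lem}\label{doubling}
Let $0<c_1<2$ and $M>0$. There are $T,T_1,\delta>0$ such that every $(u,v)\in\mathcal S(t_0,M)$ satisfies
\begin{equation}\label{double}
u(t+nT,x+nT\xi)\ge\min\{\delta,2^nu(t,x)\}
\end{equation}
for all $t\ge t_0+T_1$, $x\in\R^N$, $|\xi|\le c_1$ and integers $n\ge1$.
\end{lem}

\begin{proof}
By induction, it is enough to treat $n=1$. Put $\beta=\frac14(1-c_1^2/4)$. Choose $r$ so that the principal Dirichlet eigenvalue of $-\Delta$ in $B_r$ is $\beta$. Let $\varphi$ be a positive eigenfunction, extended by zero, and set $\psi(y)=e^{\xi\cdot y/2}\varphi(y)^2$. Then $\psi$ is $C^{1,1}$ with compact support, and
\begin{align*}
\Delta\psi-\xi\cdot\nabla\psi+\psi&\ge e^{\xi\cdot y/2}\big(2|\nabla\varphi|^2+2\beta\varphi^2\big),\\
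|\nabla\psi|&\le e^{\xi\cdot y/2}\big(|\nabla\varphi|^2+2\varphi^2\big).
\end{align*}
Define $P(s)=\int u(t+s,x+s\xi+y)\psi(y)\,dy$. The equation for $u$ gives
$$P'=\int u\,\big(\Delta\psi-\xi\cdot\nabla\psi+\psi+\chi\nabla v\cdot\nabla\psi-u\psi\big)\,dy.$$
Consequently,
\begin{equation}\label{growth}
P'(s)\ge\beta P(s)\quad\text{if}\quad u\le\frac\beta2\ \text{ and }\ \chi|\nabla v|\le\frac\beta4\ \text{ on }\{t+s\}\times B_r(x+s\xi).
\end{equation}
By Lemma \ref{harnack}, there is $C_1\ge1$ such that, for $t\ge t_0+1$, $|\xi|\le c_1$ and every $T>2$,
\begin{equation}\label{ends}
u(t,x)\le C_1P(1),\qquad P(T-1)\le C_1u(t+T,x+T\xi).
\end{equation}
Fix $T$ with $e^{\beta(T-2)}=2C_1^2$. Take $R$ and $\eta'\le\beta/2$ from Lemma \ref{local} with $\eta=\beta/(4\chi)$. Put $T_1=R+1$ and
$$D=[t-R,t+T-1]\times B_{R+r+2T}(x).$$

\noindent{\bf Case 1.} {\it $u\le\eta'$ on $D$.} By Lemma \ref{local}, \eqref{growth} applies for $1\le s\le T-1$. Together with \eqref{ends}, it gives $u(t+T,x+T\xi)\ge2u(t,x)$.

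\smallskip
\noindent{\bf Case 2.} {\it $u>\eta'$ at some point of $D$.} Lemma \ref{harnack} gives $u(t+T,x+T\xi)\ge\delta$, where $\delta>0$ depends only on $\eta'$, $M$, the parameters and the size of $D$.

\smallskip
In both cases \eqref{double} holds with $n=1$.
\end{proof}

\section{Existence and nonexistence of traveling waves}

The aim of this section is Theorem \ref{thm-speed}. Two lemmas prepare the construction: one solves a problem on bounded intervals, and the other bounds its solutions uniformly.

Fix $c\ge2$ and keep the notation of Section 2.2. Set
\begin{equation}\label{Q}
Q=U'+\theta^{-1}U-\chi UV'.
\end{equation}
Because $\theta+\theta^{-1}=c$, the first equation of \eqref{TW0} is equivalent to
\begin{equation}\label{Qeq}
(e^{\theta z}Q)'=e^{\theta z}\big(U^2-\theta\chi UV'\big).
\end{equation}
For $L\ge2$ and $I=(-L,L)$, consider
\begin{equation}\label{bvp}
\begin{cases}
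U''+cU'-\chi(UV')'+U(1-U)=0\quad\text{in }I,\qquad V=\Psi[U],\\
Q(-L)=0,\qquad Q(L)=e^{-\theta L}.
\end{cases}
\end{equation}
Functions on $I$ are extended by zero when $\Psi$ or $\av\cdot$ is applied. The weak form of \eqref{bvp} is
\begin{equation}\label{weak}
\int_I\big(Q\zeta'-\theta U'\zeta+(U^2-U)\zeta\big)\,dz=e^{-\theta L}\zeta(L)\quad\forall\,\zeta\in H^1(I).
\end{equation}

\begin{lem}\label{exist}
Problem \eqref{bvp} has a nonnegative solution $U\in C^2(\bar I)$, and
\begin{equation}\label{norm}
\av{U^2}-\theta\chi\av{UV'}=1,\qquad\av{U^2}\le1.
\end{equation}
\end{lem}

\begin{proof}
Given $\phi\in L^2(I)$, let $W=\Psi[\phi_+]$ and $m=1+(c+\chi\|W'\|_\infty)^2$. Consider the bounded bilinear form on $H^1(I)$
$$B(U,\zeta)=\int_I\big((U'+\theta^{-1}U-\chi UW')\zeta'-\theta U'\zeta+(m+\phi_+)U\zeta\big)\,dz.$$
The choice of $m$ gives $B(U,U)\ge\frac12\|U\|_{H^1}^2$. By the Lax--Milgram theorem there is a unique $U=:\mathcal T\phi\in H^1(I)$ with
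\begin{equation}\label{lin}
B(U,\zeta)=(m+1)\int_I\phi_+\zeta\,dz+e^{-\theta L}\zeta(L)\quad\forall\,\zeta\in H^1(I).
\end{equation}
Taking $\zeta=\max\{-U,0\}$ shows that $U\ge0$. The coefficients depend continuously on $\phi$, so $\mathcal T:L^2(I)\to H^1(I)$ is continuous and bounded on bounded sets. It is therefore compact as a map of $L^2(I)$ into itself.

Suppose that $\phi=\varepsilon\mathcal T\phi$ with $0<\varepsilon\le1$. Then $\phi=\varepsilon U\ge0$, and \eqref{lin} with $\zeta=e^{\theta z}$ gives
$$(m+1)(1-\varepsilon)\av U+\av{\phi U}-\theta\chi\av{UW'}=1.$$
Multiply by $\varepsilon$ and use Lemma \ref{sign}(1). This yields $\av{\phi^2}\le1$, so all such $\phi$ lie in a bounded subset of $L^2(I)$. By Schaefer's theorem \cite[Theorem 11.3]{GiTr}, $\mathcal T$ has a fixed point $U$. It satisfies \eqref{weak}, and hence it is a $C^2$ solution of \eqref{bvp}. The computation above with $\varepsilon=1$ gives \eqref{norm}.
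\end{proof}

\begin{lem}\label{bounds}
There is $C>0$, independent of $L$, such that the solutions in Lemma \ref{exist} satisfy
$$\|U\|_{C^2(\bar I)}\le C,\qquad U(z)\le C(1+z)e^{-\theta z}\quad\text{for }1\le z\le L.$$
\end{lem}

\begin{proof}
All constants in this proof are independent of $L$.

\smallskip
\noindent{\bf Claim 1.} {\it $U(z)\le C(1+z)e^{-\theta z}$ for $1\le z\le L$.}

\smallskip
By \eqref{norm} and Lemma \ref{sign}(2), $\av{U(V')_+}\le\Gamma^{-1}$. The identity in \eqref{norm} then bounds $\av{U(V')_-}$ as well. Integrating \eqref{Qeq} from $-L$, we obtain $|Q|\le Ce^{-\theta z}$. By \eqref{Q} and the pointwise bound in Lemma \ref{sign}(2),
$$U'+\theta^{-1}U\le Ce^{-\theta z}+Ce^{-\theta z/2}U.$$
Since $\av{U^2}\le1$, there is $z_1\in[0,1]$ with $U(z_1)\le1$. The function $e^{-\theta z/2}$ is integrable on $(0,\infty)$, so Gronwall's inequality gives, for $z\ge1$,
$$U(z)\le C\Big(e^{-z/\theta}+\int_0^ze^{-(z-y)/\theta}e^{-\theta y}\,dy\Big).$$
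The claim follows from $\theta^{-1}\ge\theta$.

\smallskip
\noindent{\bf Claim 2.} {\it $\int_{I\cap(z_0-1,z_0+1)}U^2\le C$ for every $z_0\in\R$.}

\smallskip
Let $\eta=\min\{\theta,\gamma_-,\gamma_-/(8\chi)\}$ and $\zeta(z)=1/\cosh(\eta(z-z_0))$. Then
$$|\zeta'|\le\eta\zeta,\qquad|\zeta''|\le\eta^2\zeta,\qquad\zeta(z)\le e^{\eta|z-y|}\zeta(y).$$
Integrating by parts in \eqref{weak} gives
$$\int_IU^2\zeta=\int_IU(\zeta''-c\zeta'+\zeta)+\chi\int_IUV'\zeta'+U(\theta\zeta-\zeta')\Big|_{-L}^{L}+e^{-\theta L}\zeta(L).$$
The contribution of $-L$ is nonpositive because $\eta\le\theta$. The contributions of $L$ are bounded by Claim 1. By \eqref{kernel} and Young's inequality,
$$\chi\int_IU|V'||\zeta'|\le\chi\eta\,\big\|e^{-(\gamma_--\eta/2)|\cdot|}\big\|_{L^1}\int_IU^2\zeta\le\frac{4\chi\eta}{\gamma_-}\int_IU^2\zeta\le\frac12\int_IU^2\zeta.$$
Thus $\int_IU^2\zeta\le C\int_IU\zeta+C$. The Cauchy--Schwarz inequality now gives $\int_IU^2\zeta\le C$, which proves the claim.

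\smallskip
By Claim 2 and \eqref{kernel}, $V$ and $V'$ are uniformly bounded. The flux $J=U'+cU-\chi UV'$ satisfies $J'=U^2-U$, so its oscillation on each unit subinterval of $I$ is bounded. Its integral against a translate of a fixed smooth bump function supported in that subinterval is also bounded, after one integration by parts. Hence $|J|\le C$. It follows that $U'=J-cU+\chi UV'$ is bounded in $L^2$ on unit subintervals, and so $U\le C$. The equations then bound $U'$, $V''$ and $U''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-speed}]
We begin with existence. Let $c\ge2$, and let $(U_L,V_L)$ be given by Lemma \ref{exist}. By Lemma \ref{bounds}, along a sequence $L\to\infty$ we have $U_L\to U$ and $V_L\to V=\Psi[U]$ in $C^1_{\rm loc}(\R)$. The limit is a bounded nonnegative solution of \eqref{TW0}. With $\eta=\frac12\min\{\theta,\gamma_-\}$, Lemma \ref{bounds} and \eqref{kernel} give
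$$U_L+V_L+|V_L'|\le C\min\{1,e^{-\eta z}\}.$$
Hence $U(+\infty)=V(+\infty)=0$. Moreover, $e^{\theta z}U_L(U_L+|V_L'|)$ is at most $Ce^{\theta z}$ for $z\le1$ and at most $C(1+z)e^{-\eta z}$ for $z\ge1$. By dominated convergence, \eqref{norm} passes to the limit:
$$\av{U^2}-\theta\chi\av{UV'}=1.$$
In particular $U\not\equiv0$. At a zero of $U$ we would also have $U'=0$, and uniqueness for linear ordinary differential equations would force $U\equiv0$. So $U>0$, and $(U,V)$ is a traveling wave.

Next, let $(U,V)$ be any traveling wave, with speed $c\in\R$. Apply Lemma \ref{doubling} with $N=1$ to $u(t,x)=U(x-ct)$. For $|\xi|\le c_1<2$ it gives
\begin{equation}\label{doubleTW}
U\big(z+n(\xi-c)T\big)\ge\min\{\delta,2^nU(z)\}\quad\forall\, z\in\R,\ n\ge1.
\end{equation}
If $c<2$, choose $\xi=c_1\in(\max\{c,0\},2)$ and let $n\to\infty$. This contradicts $U(+\infty)=0$, so $c\ge2$. Now take $c_1=1$, $\xi=0$ and $z\in[0,cT]$ in \eqref{doubleTW}. Since $U$ has a positive minimum on $[0,cT]$, we obtain $\liminf_{z\to-\infty}U(z)\ge\delta$.
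\end{proof}

\section{Asymptotic behavior of traveling waves}

Here we study an arbitrary traveling wave at its two ends and prove Theorem \ref{thm-ends}. Note that $V=\Psi[U]$, since $V$ is bounded.

\begin{proof}[Proof of Theorem \ref{thm-ends}]
(i) The function $U$ solves
$$U''+(c-\chi V')U'+(1-U-\chi V'')U=0.$$
At $+\infty$ the coefficients tend to those of $U''+cU'+U=0$, whose characteristic roots are $-\theta$ and $-\theta^{-1}\le-\theta$. By Gronwall's inequality, for each $\varepsilon>0$ we have $U(z)\le C_\varepsilon e^{-(\theta-\varepsilon)z}$ for $z\ge0$. Take $\eta=\frac12\min\{\theta,\gamma_-\}$ and $\varepsilon=\eta/2$. Then $U+k*U\le C\min\{1,e^{-\eta z}\}$, and so
$$\av{U^2}+\av{U\,(k*U)}<\infty.$$
Apply Lemma \ref{sign}(1) to the restriction of $U$ to $[-n,n]$ and let $n\to\infty$. By \eqref{kernel} and dominated convergence, $\av{UV'}\le0$. The function $Q$ in \eqref{Q} is bounded, so integration of \eqref{Qeq} over $\R$ gives
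$$\lim_{z\to+\infty}e^{\theta z}Q(z)=A_0:=\av{U^2}-\theta\chi\av{UV'}\ge\av{U^2}>0.$$
By \eqref{Q} and $V(+\infty)=0$,
$$\big(e^{z/\theta-\chi V}U\big)'=e^{z/\theta-\chi V}Q=(A_0+o(1))\,e^{(\theta^{-1}-\theta)z}\quad\text{as }z\to+\infty.$$
Integrating, we obtain (i) with $A=A_0/(\theta^{-1}-\theta)$ if $c>2$ and $A=A_0$ if $c=2$.

\smallskip
(ii) Put $p=U'/U$ and $W=V-1/\lambda$. Multiplying the first equation of \eqref{TW0} by $1-1/U$ gives
$$\big((U-1)(p-\chi W')+c(U-\ln U)\big)'=p^2-\chi pW'+(U-1)^2.$$
Squaring the second equation, $U-1=\lambda W-\sigma W'-W''$, gives
$$(U-1)^2=(\lambda W+W'')^2+(4\lambda+\sigma^2)(W')^2-\big(4\lambda WW'+\sigma\lambda W^2-\sigma(W')^2\big)'.$$
Therefore the function
$$H=(U-1)(p-\chi W')+c(U-\ln U)+4\lambda WW'+\sigma\lambda W^2-\sigma(W')^2$$
satisfies
$$H'=\Big(p-\frac\chi2W'\Big)^2+(\lambda W+W'')^2+\Big(4\lambda+\sigma^2-\frac{\chi^2}4\Big)(W')^2.$$
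The last coefficient is positive by {\bf (H1)}, and $H$ is bounded on $(-\infty,0]$ by \eqref{wake}. Hence $W'$ and $\lambda W+W''$ belong to $L^2(-\infty,0)$. Both are Lipschitz continuous, so both tend to $0$ at $-\infty$. Since $W'''$ is bounded, $W''\to0$ by interpolation. It follows that $W\to0$, and then $U\to1$.
\end{proof}

\section{Spreading speed, persistence and convergence}

This last section treats the Cauchy problem. We first establish a weighted bound on the mass and a Liouville property, and then deduce Theorem \ref{thm-cauchy}.

\begin{lem}\label{mass}
Assume {\bf (H2)}, and let $(u,v)$ be as in Theorem \ref{thm-cauchy}. There is $C>0$ such that
$$\int_{\R^N}e^{x\cdot e}u(t,x)\,dx\le Ce^{2t}\quad\forall\, t\ge0,\ |e|=1.$$
\end{lem}

\begin{proof}
After a rotation, $e=e_1$; the constants below do not depend on the rotation. The function $u$ solves a linear equation with bounded coefficients and has compactly supported initial data. By the Gaussian upper bound for the fundamental solution \cite{Ar}, $u$ has Gaussian decay in $x$, uniformly on bounded time intervals. By \eqref{duhamel}, so do $v$ and $\nabla v$. This justifies the integrations below.

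Let $E=e^{x_1-2t}$, $f=E^{1/2}u$ and $\ell=\tau+\lambda$. Since $E_t+\Delta E+E=0$,
\begin{equation}\label{Eu}
\frac d{dt}\int Eu=\chi\int Eu\,v_{x_1}-\int f^2.
\end{equation}

\noindent{\bf Case 1.} {\it $\ell\ge1/4$.} Put $q=\sqrt{\ell-1/4}$ and $r=q+1/2$, so that {\bf (H2)} says $\chi\le4r$. The function $g=E^{1/2}v$ solves
$$\tau g_t=\Delta g-g_{x_1}-q^2g+f.$$
Let $h=g_{x_1}+qg$. Then $\int h^2=\int g_{x_1}^2+q^2\int g^2$, and therefore
$$\frac\tau2\frac d{dt}\int g^2=-\int|\nabla g|^2-q^2\int g^2+\int fg\le-\int h^2+\int fg.$$
Also $Eu\,v_{x_1}=f(g_{x_1}-g/2)=fh-rfg$. Combining this with \eqref{Eu}, we find
$$\frac d{dt}\int E\Big(u+\frac{\chi r\tau}2v^2\Big)\le-\int\big(f^2-\chi fh+\chi rh^2\big)\le0,$$
where the last inequality uses $\chi\le4r$. Hence $\int Eu$ is bounded.

\smallskip
\noindent{\bf Case 2.} {\it $\ell<1/4$.} By \eqref{duhamel}, $v=v^0+v^1$, where $v^0(t)=\tau G(t)*v_0$ and $v^1$ is the space-time convolution of $G$ with $u$, both extended by zero to $t<0$. Let $B_R$ contain the support of $v_0$. Then $v^0_{x_1}\le0$ for $x_1\ge R$, and so
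$$\int_0^\infty\!\!\int Eu\,(v^0_{x_1})_+\le\frac12e^R\|u\|_\infty\|\nabla v_0\|_{L^1}.$$
Since $f\ge0$, the function $E^{1/2}v^1_{x_1}$ is at most the space-time convolution of $E^{1/2}(G_{x_1})_+$ with $f$. Now $G_{x_1}>0$ exactly when $x_1<0$, and
$$\int_0^\infty\!\!\int_{\R^{N-1}}e^{-s}G(s,x_1,x')\,dx'\,ds=\frac{e^{-\sqrt\ell\,|x_1|}}{2\sqrt\ell}.$$
Thus
$$\big\|E^{1/2}(G_{x_1})_+\big\|_{L^1}=\frac12\int_{-\infty}^0e^{(\frac12+\sqrt\ell)x_1}\,dx_1=\frac1{1+2\sqrt\ell}\le\frac1\chi.$$
By Young's inequality, $\chi\int_0^t\!\int Eu\,v^1_{x_1}\le\int_0^t\!\int f^2$. Integrating \eqref{Eu} in time shows again that $\int Eu$ is bounded.
\end{proof}

\begin{lem}\label{liouville}
Assume {\bf (H3)}. Let $(u,v)$ be a classical solution of \eqref{KS} on $\R\times\R^N$ with $\inf u>0$ and with $u,v,\nabla u,\nabla v$ bounded. Then $(u,v)\equiv(1,1/\lambda)$.
\end{lem}

\begin{proof}
Choose $\kappa$ with $\chi^2/4<\kappa<4\lambda$. Put $w=v-1/\lambda$, $p=\nabla u/u$, $\psi=e^{-\eta\sqrt{1+|x|^2}}$ and
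$$F(t)=\int\psi\Big(u-1-\ln u+\frac{\kappa\tau}2w^2\Big)dx.$$
Integration by parts gives
\begin{align*}
F'={}&-\int\psi\Big(|p|^2-\chi p\cdot\nabla w+\kappa|\nabla w|^2+(u-1)^2-\kappa w(u-1)+\kappa\lambda w^2\Big)\\
&-\int\nabla\psi\cdot\big((u-1)(p-\chi\nabla w)+\kappa w\nabla w\big).
\end{align*}
By the choice of $\kappa$, the quadratic form in the first line is positive definite in $(p,\nabla w,u-1,w)$. Since $|\nabla\psi|\le\eta\psi$, the second line is absorbed by the first when $\eta$ is small. On the range of $u$ we have $u-1-\ln u\le C(u-1)^2$. Hence $F'\le-\nu F$ for some $\nu>0$. As $F$ is nonnegative and bounded on $\R$, it vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cauchy}]
(i) Fix $c<c_1<2$, and take $T,T_1,\delta$ from Lemma \ref{doubling}. By the strong maximum principle, $u(t',0)\ge m_0>0$ for $t'\in[T_1,T_1+T]$. Write a large time $t$ as $t'+nT$ with $t'$ in this interval. If $|x|\le ct$, then $\xi=x/(nT)$ satisfies $|\xi|\le c_1$ once $t$ is large enough. By \eqref{double},
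$$u(t,x)\ge\min\{\delta,2^nm_0\},$$
and the right side equals $\delta$ for large $t$.

\smallskip
(ii) Let $t\ge1$, and choose a unit vector $e$ with $x\cdot e=|x|$. By Lemmas \ref{harnack} and \ref{mass},
$$u(t,x)\le C\int_{B_1(x)}u(t+1,y)\,dy\le Ce^{-|x|}\int_{\R^N}e^{y\cdot e}u(t+1,y)\,dy\le Ce^{2t-|x|}.$$
For $t\le1$ the estimate follows from the Gaussian decay of $u$.

\smallskip
(iii) Let $t_n\to\infty$ and $|x_n|\le ct_n$. By interior parabolic estimates, a subsequence of $(u,v)(t_n+\cdot,x_n+\cdot)$ converges locally uniformly to a classical solution $(\tilde u,\tilde v)$ on $\R\times\R^N$, which is bounded together with its spatial gradient. Part (i), applied with a speed between $c$ and $2$, gives $\inf\tilde u>0$. By Lemma \ref{liouville}, $(\tilde u,\tilde v)\equiv(1,1/\lambda)$. The sequence $(t_n,x_n)$ was arbitrary, so (iii) follows.
\end{proof}

\end{document}
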